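\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\KL}{\mathcal{D}_{\rm KL}}
\newcommand{\step}[2]{\par\medskip$\diamond$ {\sc Step #1}: #2.\par\noindent}

\numberwithin{equation}{section}

\title[Global relaxation of the infinitesimal model]{Global relaxation of the Fisher infinitesimal model\\ with convex selection}
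\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-discrete Fisher infinitesimal model in any dimension, with a selection function that is only assumed convex and coercive. We prove that there is exactly one quasi-equilibrium, and that it attracts every initial measure at a geometric rate. This settles the global uniqueness conjecture of Calvez, Poyato and Santambrogio. It also removes both the strong convexity and the restriction on the initial datum from their convergence theorem, and from its multi-dimensional extension by Khudiakova, Maas and Pedrotti. Under strong convexity we reach the rate found in those works, and we obtain a strictly better one unless the selection function is exactly quadratic along a line. The proof freezes the traits of the founders of the pedigree, which turns any solution into a mixture of log-concave profiles. A covariance inequality shows that these profiles forget the founders, and a multi-scale estimate controls the mixing measure.
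\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

We are concerned with the long-time behavior of the recursion
\begin{equation}\label{E-model}
F_n=\mathcal{T}[F_{n-1}],\quad n\geq 1,
\end{equation}
where $F_n$ is the distribution of a trait $x\in\R^d$ in the $n$-th generation of a sexual population. The initial datum $F_0$ belongs to the set $\mathcal{M}_+(\R^d)\setminus\{0\}$ of non-zero finite non-negative measures, and
\begin{align}
\mathcal{T}[F]&:=e^{-m}\,\frac{\cB[F,F]}{\Vert F\Vert},\label{E-T}\\
\cB[\mu_1,\mu_2](x)&:=\iint_{\R^{2d}}G\left(x-\frac{x_1+x_2}{2}\right)\mu_1(dx_1)\,\mu_2(dx_2).\label{E-B}
\end{align}
Here $\Vert F\Vert$ is the total mass and $G(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$. The operator $\cB$ is the inheritance rule of {\it Fisher's infinitesimal model} \cite{BEV,Fisher}: a child receives the mean trait of its parents plus a Gaussian deviation. It then survives with probability $e^{-m(x)}$. Solutions of the form $F_n=\lambda^nF$ are called {\it quasi-equilibria}, and they are given by the nonlinear eigenproblem
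\begin{equation}\label{E-eigen}
\lambda F=\mathcal{T}[F],\qquad \lambda\in\R,\quad F\in\mathcal{P}(\R^d).
\end{equation}

For $d=1$ and strongly convex $m$, {\sc Calvez}, {\sc Poyato} and {\sc Santambrogio} \cite{CPS} constructed a solution $(\blambda,\bF)$ to \eqref{E-eigen}, and proved that it attracts the initial data such that
\begin{equation}\label{E-old}
\mathcal{I}_\infty(F_0\Vert\bF):=\left\Vert\nabla\log\frac{F_0}{\bF}\right\Vert_{L^\infty}<\infty.
\end{equation}
{\sc Khudiakova}, {\sc Maas} and {\sc Pedrotti} \cite{KMP} extended this to every dimension. Condition \eqref{E-old} ties the tails of $F_0$ to those of the unknown $\bF$, and it excludes for instance all compactly supported data. Accordingly, uniqueness for \eqref{E-eigen} was only obtained within the class \eqref{E-old}, and global uniqueness was conjectured in \cite{CPS}.

Our purpose is to dispense with both \eqref{E-old} and strong convexity. Throughout, $m:\R^d\to[0,+\infty]$ is lower semicontinuous, and the interior $\Omega$ of $\{m<\infty\}$ is non-empty. We assume that
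\begin{gather}
m-\tfrac{\alpha}{2}|x|^2\ \mbox{ is convex for some }\alpha\geq0,\tag{H1}\label{H1}\\
m(x)\to+\infty\ \mbox{ as }|x|\to\infty.\tag{H2}\label{H2}
\end{gather}
The value $\alpha=0$ is allowed, and \eqref{H2} is automatic when $\alpha>0$. Following \cite{CPS}, we define $\beta\geq\frac12$ and $\rho_\alpha\leq 1$ by
\begin{equation}\label{E-beta}
\beta=\alpha+\frac{2\beta}{1+2\beta},\qquad \rho_\alpha:=\frac{2}{1+2\beta}.
\end{equation}
For $\alpha>0$, the number $\rho_\alpha<1$ is the rate in \cite{CPS,KMP}. For $\alpha=0$ we have $\beta=\frac12$ and $\rho_0=1$. The following condition is not a standing hypothesis, but it decides whether $\rho_\alpha$ can be improved:
\begin{equation}\tag{H3}\label{H3}
\mbox{there is no straight line on which }\ m-\tfrac{\alpha}{2}|x|^2\ \mbox{ is finite and affine}.
\end{equation}
Observe that \eqref{H2} implies \eqref{H3} when $\alpha=0$. For probability densities $P$ and $Q$, we write
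$$\KL(P\Vert Q):=\int P\log\frac PQ\,dx,\qquad \mathcal{I}_2(P\Vert Q):=\int P\left|\nabla\log\frac PQ\right|^2dx$$
for the relative entropy and the relative Fisher information.

\begin{theorem}\label{T-main}
Let $d\geq1$ and let $m$ satisfy \eqref{H1}-\eqref{H2}.
\begin{enumerate}[label=(\roman*)]
\item {\rm ({\bf Existence and global uniqueness})}\\
Problem \eqref{E-eigen} has exactly one solution $(\blambda,\bF)$, and $\bF$ is $\beta$-log-concave.
\item {\rm ({\bf Relaxation from arbitrary data})}\\
There is $\rho\in(0,1)$, with $\rho\leq\rho_\alpha$ and independent of the initial datum, with the following property. For every $F_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$ there is $C>0$ such that the solution to \eqref{E-model} satisfies
\begin{equation}\label{E-main-gradient}
\left|\nabla\log\frac{F_n}{\bF}(x)\right|\leq C\rho^n\,(1+|x|^2),\quad x\in\Omega,\ n\geq1.
\end{equation}
\item {\rm ({\bf Asynchronous exponential growth})}\\
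With the same $\rho$, for every $F_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$ there is $C>0$ such that, for all $n\geq1$,
\begin{gather}
\left|\frac{\Vert F_n\Vert}{\Vert F_{n-1}\Vert}-\blambda\right|\leq C\rho^n,\label{E-main-mass}\\
\KL\left(\left.\frac{F_n}{\Vert F_n\Vert}\right\Vert\bF\right)\leq\frac{1}{2\beta}\,\mathcal{I}_2\left(\left.\frac{F_n}{\Vert F_n\Vert}\right\Vert\bF\right)\leq C\rho^{2n}.\label{E-main-KL}
\end{gather}
\item {\rm ({\bf Improved rate and rigidity})}\\
One can take $\rho<\rho_\alpha$ in (ii)-(iii) if and only if \eqref{H3} holds.
\end{enumerate}
\end{theorem}

Among convex selection functions, no further generalization is possible.

\begin{proposition}[Coercivity is necessary]\label{P-necessity}
If \eqref{H1} holds and \eqref{H2} fails, then no probability measure is the narrow limit of $F_n/\Vert F_n\Vert$ for all initial data $F_0$.
\end{proposition}

\begin{remark}[Admissible selection functions]
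Theorem \ref{T-main} covers every integrable log-concave survival probability. Examples without strong convexity are $m(x)=|x|^p$ with $p\geq1$ and $p\neq2$, and functions with a flat bottom. As no regularity is needed, $e^{-m}$ may also be the indicator function of a convex body, which models truncation selection.
\end{remark}

\begin{remark}[Strongly convex selection]
The rate $\rho_\alpha$ is sharp over the class of $\alpha$-convex functions because of the quadratic example. Part (iv) says that this example is the only obstruction. For $d=1$ and $\alpha>0$, the rate of \cite{CPS} is strictly improved unless $m(x)=\frac\alpha2(x-x_0)^2+const$. In the quadratic case, arbitrary data were treated in \cite{CLP} with rate $\rho_\alpha+\varepsilon$, and we remove the loss $\varepsilon$.
\end{remark}

\begin{remark}[Scope of the estimates]
Some weight is needed in \eqref{E-main-gradient}: if $m$ is quadratic and $F_0$ is a Gaussian whose variance differs from that of $\bF$, then $\mathcal{I}_\infty(F_n\Vert\bF)=\infty$ for all $n$. The one-step contraction of $\mathcal{I}_\infty$ in \cite{CPS,KMP} gives no information on such data, and \eqref{E-main-gradient} is a substitute for its iterates. The gain in (iv) comes from a compactness argument. In particular, we do not have an explicit value of $\rho$ when $\alpha=0$.
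\end{remark}

\medskip
\noindent{\bf Bibliographical notes}.
\smallskip

The first global result on \eqref{E-model} is due to {\sc Calvez}, {\sc Lepoutre} and {\sc Poyato} \cite{CLP}. For quadratic $m$, they wrote $F_n$ as an integral over the binary tree of ancestors, and analyzed it through explicit Gaussian changes of variables. In \cite{CPS} the explicit computations were replaced by a $W_\infty$ estimate on the law of the parents given the child, derived from the Monge-Amp\`ere equation. In \cite{KMP} this estimate was proved in all dimensions, for strongly convex $m\in C^1(\R^d)$, by coupling Langevin dynamics. The problem of handling general strongly convex selection and general data at once is raised in the introduction of \cite{CLP}.

The time-continuous model has been studied mostly in perturbative regimes, namely weak selection \cite{Raoul} and small segregation variance \cite{CGP,GHM,HM}. In that setting several steady states can coexist when $m$ is not convex \cite{CGP,HM}.

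\medskip
\noindent{\bf Methodological notes}.
\smallskip

\paragraph*{\em Freezing the founders.}
We use the tree of \cite{CLP}, but we condition on the traits $y$ of its $2^n$ leaves, which we call the {\it founders}. This is the usual way of treating boundary conditions for Gibbs measures \cite{Georgii}. It gives
$$\frac{F_n}{\Vert F_n\Vert}=\int f^y\,\pi_n(dy).$$
The profiles $f^y$ are $\beta$-log-concave and do not depend on $F_0$. All the irregularity of the initial datum is carried by the probability measure $\pi_n$.
\medskip

\paragraph*{\em Forgetting the founders.}
We show that $\nabla\log f^y$ is Lipschitz in $y$ for the root mean square norm, with constant $\rho_\alpha^{n-1}$. The one-step estimate involves the backward kernel of \cite{CPS}, and it exploits the anisotropy of that kernel, as first done in \cite{KMP}. Our version is an $L^2$ covariance bound, in the spirit of the Helffer-Sj\"ostrand representation \cite{HS}. Its advantage is that it has a deficit, which is positive under \eqref{H3}. This is akin to the Gaussian splitting in the equality case of the Poincar\'e inequality \cite{CZ}. The deficit may vanish at infinity, and we compensate for this with a weight $1+\varepsilon|x|^2$, as in the proof of Harris' theorem by {\sc Hairer} and {\sc Mattingly} \cite{HaM}.
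\medskip

\paragraph*{\em Controlling the founders.}
It remains to bound the mean square of $y$ under $\pi_n$. This is delicate if $m$ grows linearly, since Gaussian tails need not appear in finite time, and nothing prevents a priori the population from escaping to infinity. We estimate the contribution of the founders of a given size by cutting the tree at a height adapted to that size. The outcome is a Gr\"onwall inequality for the logarithms of the growth rates, which closes.

\medskip
\noindent{\bf Organization of the paper}.
\smallskip

Section \ref{S-pedigree} contains the mixture formula and the basic contraction, and Section \ref{S-strict} its strict form. Section \ref{S-founders} deals with $\pi_n$. Theorem \ref{T-main}(i) is proved in Section \ref{S-existence}. The remaining statements and Proposition \ref{P-necessity} are proved in Section \ref{S-convergence}. Appendix \ref{A-logconcave} gathers the facts on log-concave densities that we use.

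\medskip
\noindent{\bf Notation}.
\smallskip

\noindent$\bullet$ {\bf (Selection)} We set $w:=e^{-m}\leq1$ and $\gamma:=\beta-\alpha=\frac{2\beta}{1+2\beta}\in[\frac12,1)$. After a translation, $0\in\Omega$. By convexity, under \eqref{H2} there is $a>0$ such that
\begin{equation}\label{E-linear-growth}
m(x)\geq a|x|-1,\quad x\in\R^d.
\end{equation}
A density $e^{-V}$ is $\beta$-log-concave if $V-\frac\beta2|x|^2$ is convex, with values in $(-\infty,+\infty]$. All constants may depend on $d$, $m$ and $\alpha$.
\smallskip

\noindent$\bullet$ {\bf (Normalized solutions)} We put $f_n:=F_n/\Vert F_n\Vert$ and $\lambda_n:=\Vert F_n\Vert/\Vert F_{n-1}\Vert\in(0,1]$, so that
\begin{equation}\label{E-normalized}
\lambda_nf_n=w\,e^{-U_n},\qquad U_n:=-\log\cB[f_{n-1},f_{n-1}],\qquad n\geq1.
\end{equation}

\noindent$\bullet$ {\bf (Founders)} Let $Y_n:=(\R^d)^{2^n}$, with the norm $N(y):=(2^{-n}\sum_l|y_l|^2)^{1/2}$. For $n\geq1$ we split $y=(y',y'')\in Y_{n-1}\times Y_{n-1}$, so that $2N(y)^2=N(y')^2+N(y'')^2$. For $j\leq n$, repeated splitting cuts $y$ into $2^{n-j}$ blocks in $Y_j$, and $N_j(y)$ is the largest norm of a block. Note that $N\leq N_j$.

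\section{Contraction along the pedigree}\label{S-pedigree}

In this section we only assume \eqref{H1}.

\subsection{The backward kernel}
For $z=(x_1,x_2)\in\R^{2d}$ we write $s=s(z):=\frac{x_1+x_2}{2}$. Given $\mu_1,\mu_2\in\mathcal{P}(\R^d)$, we set $U:=-\log\cB[\mu_1,\mu_2]$. The law of the parents of a child with trait $x$ is
$$P(x;dz):=e^{U(x)}\,G(x-s)\,\mu_1(dx_1)\,\mu_2(dx_2),$$
and $\E_x$, $\Var_x$, $\Cov_x$ refer to this law. The function $U$ is smooth, and differentiation under the integral gives
\begin{equation}\label{E-derivatives}
\nabla U(x)=x-\E_x[s],\qquad D^2U(x)=I-\Cov_x(s,s),\qquad \nabla_x\E_x[\varphi]=\Cov_x(\varphi,s),
\end{equation}
for any $\varphi=\varphi(z)$ of at most linear growth. The following rough bounds are standard, see \cite{PW} for a similar estimate.

\begin{lemma}[Rough bounds]\label{L-rough}
If $\int|x|^2\mu_i(dx)\leq R^2$ for $i=1,2$, then for all $x\in\R^d$,
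$$\tfrac14\,e^{-|x|^2-2R^2}\leq(2\pi)^{d/2}e^{-U(x)}\leq1,\qquad |\nabla U(x)|^2\leq3+2|x|^2+4R^2.$$
\end{lemma}

\begin{proof}
By Markov's inequality, $|s|\leq\sqrt2R$ with $\mu_1\otimes\mu_2$-probability at least $\frac14$. On this event $\frac12|x-s|^2\leq|x|^2+2R^2$, which gives the lower bound. The upper bound is clear. Finally, Jensen's inequality gives $\frac12|\nabla U(x)|^2\leq\log\E_x[e^{|x-s|^2/2}]=\log((2\pi)^{-d/2}e^{U(x)})$.
\end{proof}

\subsection{A covariance inequality with deficit}
Let $\sigma_*:=\frac1{1+2\beta}\leq\frac12$.

\begin{lemma}[Covariance inequality]\label{L-covariance}
Let $\mu_1,\mu_2$ be $\beta$-log-concave probability densities, $x\in\R^d$, $|e|=1$, and $\sigma:=\Var_x(e\cdot s)$. Then $\sigma\leq\sigma_*$, and for every smooth $\varphi:\R^{2d}\to\R$ with bounded gradient,
\begin{equation}\label{E-covariance}
\Cov_x(\varphi,e\cdot s)^2\leq\frac{\sigma(1-\sigma)}{\beta}\,\E_x|\nabla\varphi|^2.
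\end{equation}
Moreover, if $\sigma=\sigma_*$, then for all such $\varphi$,
\begin{equation}\label{E-Stein}
\Cov_x(\varphi,e\cdot s)=\sigma_*\,\E_x[(e,e)\cdot\nabla\varphi].
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the symmetric matrix with $Kz\cdot z=\beta|z|^2+|s(z)|^2$. The function $-\log P(x;z)-\frac12Kz\cdot z$ is convex in $z$. Hence the Cauchy-Schwarz inequality and the Brascamp-Lieb inequality \eqref{E-BL} yield
$$\Cov_x(\varphi,e\cdot s)^2\leq\sigma\,\E_x[K^{-1}\nabla\varphi\cdot\nabla\varphi].$$
We apply the Riesz theorem to the linear form $\nabla\varphi\mapsto\Cov_x(\varphi,e\cdot s)$. It provides a vector field $Z\in L^2(P(x;\cdot);\R^{2d})$ such that, for all $\varphi$,
\begin{equation}\label{E-Riesz}
\Cov_x(\varphi,e\cdot s)=\E_x[Z\cdot\nabla\varphi],\qquad \E_x[KZ\cdot Z]\leq\sigma.
\end{equation}
The choice $\varphi=e\cdot s$ gives $\E_x[e\cdot s(Z)]=\sigma$, so that $\E_x|s(Z)|^2\geq\sigma^2$. Therefore $\beta\,\E_x|Z|^2\leq\sigma-\sigma^2$, and \eqref{E-covariance} follows from \eqref{E-Riesz}. In addition,
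$$\E_x|Z-\sigma(e,e)|^2=\E_x|Z|^2-2\sigma^2\leq\frac\sigma\beta\,\big(1-(1+2\beta)\sigma\big).$$
Thus $\sigma\leq\sigma_*$, and equality forces $Z=\sigma_*(e,e)$, which is \eqref{E-Stein}.
\end{proof}

We record two consequences for $\beta$-log-concave $\mu_1,\mu_2$. First, since $1-\sigma_*=\gamma$, \eqref{E-derivatives} gives
\begin{equation}\label{E-Hessian}
\gamma I\leq D^2U\leq I.
\end{equation}
Hence $w\,\cB[\mu_1,\mu_2]$ is again $\beta$-log-concave, as observed in \cite{CPS}. Second, let $\sigma(x)$ be the largest eigenvalue of $\Cov_x(s,s)$, and set
\begin{equation}\label{E-theta}
\theta(x):=\frac{\sigma(x)(1-\sigma(x))}{\sigma_*(1-\sigma_*)}.
\end{equation}
As $\sigma\mapsto\sigma(1-\sigma)$ is increasing on $[0,\frac12]$, we have $\theta(x)\leq1$, with equality only if $\sigma(x)=\sigma_*$. Note also that $\sigma_*(1-\sigma_*)/\beta=\rho_\alpha^2/2$. By \eqref{E-derivatives} and \eqref{E-covariance}, for smooth $\varphi_1,\varphi_2$ with bounded gradients,
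\begin{equation}\label{E-one-step}
\big|\nabla_x\E_x[\varphi_1(x_1)+\varphi_2(x_2)]\big|^2\leq\frac{\rho_\alpha^2}{2}\,\theta(x)\,\E_x\big[|\nabla\varphi_1(x_1)|^2+|\nabla\varphi_2(x_2)|^2\big].
\end{equation}

\subsection{Freezing the founders}

\begin{definition}[Frozen profiles]
For $y\in Y_0$ we set $f^y:=\delta_y$. For $y=(y',y'')\in Y_n$ with $n\geq1$, we set
$$U^y:=-\log\cB[f^{y'},f^{y''}],\qquad\lambda(y):=\int w\,e^{-U^y}dx\in(0,1],\qquad f^y:=\frac{w\,e^{-U^y}}{\lambda(y)}.$$
For $y=0\in Y_n$ we write $\bar U_n$ and $\bar f_n$. Thus $\{\bar f_n\}$ is the normalized solution issued from $\delta_0$.
\end{definition}

For $n=1$ we have $D^2U^y=I$. By induction, for all $n\geq1$ the potential $U^y$ satisfies \eqref{E-Hessian} and $f^y$ is $\beta$-log-concave.

\begin{lemma}[Mixture formula]\label{L-mixture}
Given a normalized solution $\{f_n\}$, define measures on $Y_n$ by
\begin{equation}\label{E-pi}
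\pi_0:=f_0,\qquad\pi_n(dy):=\frac{\lambda(y)}{\lambda_n}\,\Pi_n(dy),\quad\mbox{where}\quad\Pi_n:=\pi_{n-1}\otimes\pi_{n-1}.
\end{equation}
Then each $\pi_n$ is a probability measure, and for $n\geq1$,
\begin{equation}\label{E-mixture}
e^{-U_n}=\int e^{-U^y}\,\Pi_n(dy),\qquad f_n=\int f^y\,\pi_n(dy),\qquad\pi_n\leq\lambda_n^{-1}\,\Pi_n.
\end{equation}
\end{lemma}

\begin{proof}
The second identity is trivial for $n=0$. If it holds at rank $n-1$, bilinearity of $\cB$ gives the first one at rank $n$. Multiplying by $w/\lambda_n$ gives the second one, and integrating in $x$ shows that $\pi_n$ has unit mass. The inequality holds because $\lambda(y)\leq1$.
\end{proof}

We also need the unrolled form of the definition. Consider the binary tree with a root at height $n\geq1$, in which each vertex $v$ at height $h(v)\geq1$ has two parents $v',v''$ at height $h(v)-1$. Attach a trait $x_v$ to each vertex, those at height $0$ being the entries of $y$, and consider
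\begin{equation}\label{E-tree}
\prod_{h(v)\geq1}w(x_v)\,G(\xi_v),\qquad\xi_v:=x_v-\frac{x_{v'}+x_{v''}}{2}.
\end{equation}
The change of variables $(x_v)\mapsto(\xi_v)$ is triangular. So \eqref{E-tree} is a non-degenerate Gaussian in $(x_v)_{h(v)\geq1}$ times a bounded function independent of $y$, which justifies the differentiations under the integral below. Let $H^y(x)$ be obtained from \eqref{E-tree} by fixing the trait of the root at $x$, dropping its factor $w(x)$, and integrating out the other free traits. It is positive and smooth in $(x,y)$, and
$$H^y(x)=G(x-s(y))\quad(n=1),\qquad H^y=\cB[wH^{y'},wH^{y''}]\quad(n\geq2).$$
Hence $f^y$ is proportional to $wH^y$, and $\nabla U^y=-\nabla\log H^y$.

\subsection{Dependence on the founders}
For $y,\eta\in Y_n$ we set $\varphi^{y,\eta}(x):=\frac{d}{dt}\big|_{t=0}\log H^{y+t\eta}(x)$, so that
\begin{equation}\label{E-segment}
\nabla U^y(x)-\nabla\bar U_n(x)=-\int_0^1\nabla\varphi^{ty,y}(x)\,dt.
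\end{equation}
For $n\geq2$, differentiating the recursion for $H^y$ gives
\begin{equation}\label{E-phi}
\varphi^{y,\eta}(x)=\E_x\big[\varphi^{y',\eta'}(x_1)+\varphi^{y'',\eta''}(x_2)\big],
\end{equation}
where the backward kernel is built from $\mu_1=f^{y'}$ and $\mu_2=f^{y''}$.

\begin{proposition}[Basic contraction]\label{P-basic}
For all $n\geq1$, $y,\eta\in Y_n$ and $x\in\R^d$,
$$|\nabla\varphi^{y,\eta}(x)|\leq\rho_\alpha^{n-1}N(\eta),\qquad|\nabla U^y(x)-\nabla\bar U_n(x)|\leq\rho_\alpha^{n-1}N(y).$$
\end{proposition}

\begin{proof}
For $n=1$ we have $\nabla\varphi^{y,\eta}=s(\eta)$ and $|s(\eta)|\leq N(\eta)$. The induction step follows from \eqref{E-phi}, from \eqref{E-one-step} with $\theta\leq1$, and from $N(\eta')^2+N(\eta'')^2=2N(\eta)^2$. The second bound then follows from \eqref{E-segment}.
\end{proof}

\section{Strict contractivity}\label{S-strict}

From now on we assume \eqref{H1}-\eqref{H2}, except in the proof of Proposition \ref{P-necessity}. When $\alpha=0$, Proposition \ref{P-basic} gives no decay. To exploit the factor $\theta$, we first confine the frozen profiles to compact sets.

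\subsection{Confinement of the frozen profiles}

\begin{definition}
For $R>0$, let $\cK_R$ be the set of probability densities proportional to $we^{-U}$, where $U\in C^1(\R^d)$ is such that $U-\frac\gamma2|x|^2$ is convex, $\nabla U$ is $1$-Lipschitz, and $|\nabla U(0)|\leq R$.
\end{definition}

\begin{lemma}[Moments and drift]\label{L-drift}
Let $A_R:=6(2R^2+d+m(0))$. For $\mu_1,\mu_2\in\cK_R$ and $x\in\R^d$,
$$\int|x_1|^2\,\mu_1(dx_1)\leq A_R,\qquad\E_x\big[|x_1|^2+|x_2|^2\big]\leq\tfrac23|x|^2+A_R.$$
\end{lemma}

\begin{proof}
Write $\mu_i\propto we^{-U^{(i)}}$. Since $\gamma\geq\frac12$, we have
$$x_i\cdot\nabla U^{(i)}(x_i)\geq\tfrac12|x_i|^2-R|x_i|\geq\tfrac38|x_i|^2-2R^2.$$
The first bound follows from Lemma \ref{L-dilation}(i) with $M=m$ and $W=U^{(1)}$. For the second, we use that lemma in $\R^{2d}$ with $M=m(x_1)+m(x_2)$ and $W=U^{(1)}(x_1)+U^{(2)}(x_2)+\frac12|x-s|^2$. The last term contributes $s\cdot(s-x)\geq-\frac14|x|^2$ to $z\cdot\nabla W$. Hence $\frac38\E_x|z|^2\leq\frac14|x|^2+2(2R^2+d+m(0))$.
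\end{proof}

\begin{lemma}[Confinement]\label{L-confinement}
There is $R_0>0$ such that $f^y\in\cK_{R_0+N(y)}$ for all $n\geq1$ and $y\in Y_n$.
\end{lemma}

\begin{proof}
By \eqref{E-Hessian} and Proposition \ref{P-basic}, it suffices to bound $|\nabla\bar U_n(0)|$ uniformly in $n$.

\step{1}{An equation for the mean ancestral traits}
This step does not use \eqref{H2}. Give all the founders the same trait $b_0$, and normalize \eqref{E-tree} into a probability density, with expectation $\E$. By symmetry, $b_h:=\E[x_v]$ depends only on $h=h(v)$, and $\E[\xi_v]=b_h-b_{h-1}$. For $h\geq1$, the law of $x_v$ is proportional to $we^{-W_v}$, where $e^{-W_v}$ is the integral over the other free traits of \eqref{E-tree} deprived of the factor $w(x_v)$. The function $W_v$ is finite and smooth on $\R^d$, and it is convex by Pr\'ekopa's theorem.

The trait $x_v$ enters only two Gaussian factors, $G(\xi_v)$ and $G(\xi_{\hat v})$, where $\hat v$ is the child of $v$. For the root there is only the first one, and we set $\xi_{\hat v}:=0$. Differentiating gives $\nabla W_v(x_v)=\E[\xi_v-\frac12\xi_{\hat v}\,|\,x_v]$ and $D^2W_v\leq\frac54I$. Therefore, with $b_{n+1}:=b_n$,
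\begin{equation}\label{E-means}
\E[\nabla W_v(x_v)]=(b_h-b_{h-1})-\tfrac12(b_{h+1}-b_h),\qquad1\leq h=h(v)\leq n.
\end{equation}

\step{2}{A discrete maximum principle}
Let $b_0=0$, and choose $h\in\{1,\dots,n\}$ maximizing $|b_h|$. Then $b_h\cdot(b_h-b_{h\pm1})\geq0$, so \eqref{E-means} gives $b_h\cdot\E[\nabla W_v(x_v)]\geq0$ for $v$ at height $h$. By monotonicity of $\nabla W_v$,
$$\E[(x_v-b_h)\cdot\nabla W_v(x_v)]=\E\big[(x_v-b_h)\cdot(\nabla W_v(x_v)-\nabla W_v(b_h))\big]\geq0.$$
Adding both inequalities, we get $\E[x_v\cdot\nabla W_v(x_v)]\geq0$. Now \eqref{E-linear-growth} and Lemma \ref{L-dilation}(i) yield
$$a|b_n|-1\leq a|b_h|-1\leq\E[m(x_v)]\leq d+m(0).$$
So the mean $b_n$ of $\bar f_n$ is bounded uniformly in $n$. Its covariance matrix is at most $2I$ by \eqref{E-BL}. The second moments of $\{\bar f_n\}_{n\geq0}$ are thus bounded, and Lemma \ref{L-rough} bounds $|\nabla\bar U_n(0)|$.
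\end{proof}

\subsection{Positivity of the deficit}

\begin{lemma}[Weighted gain]\label{L-gain}
Assume \eqref{H3}. For each $R>0$ there are $\varepsilon,\kappa\in(0,1)$ such that, for all $\mu_1,\mu_2\in\cK_R$, $x\in\R^d$ and $i=1,2$,
$$\theta(x)\,\E_x[1+\varepsilon|x_i|^2]\leq\kappa\,(1+\varepsilon|x|^2).$$
\end{lemma}

\begin{proof}
Write $\mu_i\propto we^{-U^{(i)}}$ with $U^{(i)}(0)=0$.

\step{1}{We have $\Var_x(e\cdot s)<\sigma_*$ for every $x$ and every unit vector $e$}
Suppose that equality holds. Let $p$ be the density of $P(x;\cdot)$ and $u:=e\cdot s-\E_x[e\cdot s]$. By \eqref{E-Stein}, $\sigma_*(e,e)\cdot\nabla p=-up$ in the sense of distributions on $\R^{2d}$. Since $(e,e)\cdot\nabla u=1$, the function $q:=p\,e^{u^2/(2\sigma_*)}$ has zero distributional derivative along $(e,e)$. Consequently there is $z=(x_1,x_2)\in\Omega\times\Omega$ with $q(z+t(e,e))=q(z)>0$ for almost every $t\in\R$. On the other hand, $\frac{1}{2\sigma_*}-\frac12=\beta=\alpha+\gamma$. Hence, up to an affine function of $t$, the quantity $-\log q(z+t(e,e))$ equals
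$$\sum_{i=1}^2\Big(m(x_i+te)-\frac\alpha2t^2\Big)+\sum_{i=1}^2\Big(U^{(i)}(x_i+te)-\frac\gamma2t^2\Big).$$
These four functions of $t$ are convex. Their sum agrees with an affine function almost everywhere, hence everywhere. So each of them is finite and affine, which contradicts \eqref{H3}.

\step{2}{Compactness}
The potentials in the definition of $\cK_R$, normalized by $U(0)=0$, form a compact subset of $C^1_{\rm loc}(\R^d)$ by the Arzel\`a-Ascoli theorem. They satisfy $U\geq\frac14|x|^2-R|x|$. By dominated convergence, $\Var_x(e\cdot s)$ is continuous in $(U^{(1)},U^{(2)},x,e)$. By {\sc Step 1}, there is then $\theta_0<1$ such that $\theta(x)\leq\theta_0$ whenever $\mu_1,\mu_2\in\cK_R$ and $|x|^2\leq6A_R$.

\step{3}{Choice of the weight}
Pick $\varepsilon\in(0,1)$ with $\theta_0(1+\varepsilon A_R)<1$. By Lemma \ref{L-drift}, for $|x|^2\leq6A_R$ the left hand side of the claim is at most $\theta_0(1+\varepsilon A_R)(1+\varepsilon|x|^2)$. For $|x|^2>6A_R$ it is at most
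$$1+\tfrac56\varepsilon|x|^2\leq\frac{1+5\varepsilon A_R}{1+6\varepsilon A_R}\,(1+\varepsilon|x|^2).$$
We take for $\kappa$ the larger of the two prefactors.
\end{proof}

\begin{proposition}[Strict contraction]\label{P-strict}
Assume \eqref{H3}. For each $L>0$ there is $\kappa\in(0,1)$ such that, if $1\leq j\leq n$ and $y\in Y_n$ satisfies $N_j(y)\leq L$, then
$$|\nabla U^y(x)-\nabla\bar U_n(x)|\leq L\,\rho_\alpha^{n-1}\kappa^{(n-j)/2}\,(1+|x|^2)^{1/2},\quad x\in\R^d.$$
\end{proposition}

\begin{proof}
Take $\varepsilon,\kappa$ from Lemma \ref{L-gain} with $R=R_0+L$. We prove by induction on $n\geq j$ that
\begin{equation}\label{E-induction}
|\nabla\varphi^{y,\eta}(x)|^2\leq\rho_\alpha^{2(n-1)}\kappa^{n-j}(1+\varepsilon|x|^2)\,N(\eta)^2
\end{equation}
for all $y,\eta\in Y_n$ with $N_j(y)\leq L$. The case $n=j$ is contained in Proposition \ref{P-basic}. For $n>j$ we have $N(y')\leq N_j(y')\leq L$, and likewise for $y''$. So $f^{y'},f^{y''}\in\cK_R$ by Lemma \ref{L-confinement}. By \eqref{E-phi}, \eqref{E-one-step} and the induction hypothesis,
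$$|\nabla\varphi^{y,\eta}(x)|^2\leq\tfrac12\rho_\alpha^{2(n-1)}\kappa^{n-1-j}\,\theta(x)\Big(N(\eta')^2\,\E_x[1+\varepsilon|x_1|^2]+N(\eta'')^2\,\E_x[1+\varepsilon|x_2|^2]\Big),$$
and Lemma \ref{L-gain} gives \eqref{E-induction}. Since $N_j(ty)\leq L$ for $t\in[0,1]$, we conclude by \eqref{E-segment}.
\end{proof}

\section{Analysis of the law of the founders}\label{S-founders}

Let $\{f_n\}$ be any normalized solution. We measure the loss of mass through
$$k_n:=\log\frac{3}{\lambda_n}\geq1,\qquad\tau_h:=\sum_{j>h}2^{-j}k_j\geq2^{-h}.$$
We shall prove that $k_n$ is bounded, starting from the following much weaker fact.

\begin{lemma}[Summability]\label{L-summable}
We have $\tau_0<\infty$. In particular, $\tau_h\to0$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Fix a closed ball $D$ centered at $0$, of positive radius, with $f_0(D)>0$. Let $p_n:=f_n(D)$ and $c_D:=\min_{s\in D}\int_Dw(x)G(x-s)\,dx\in(0,1]$. Then $\lambda_np_n\geq c_D\,p_{n-1}^2$, that is,
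$$\log\frac1{\lambda_n}\leq\log\frac1{c_D}+2\log\frac1{p_{n-1}}-\log\frac1{p_n}.$$
After multiplication by $2^{-n}$ the last two terms telescope, and $\sum_{n\geq1}2^{-n}\log\frac1{\lambda_n}\leq\log\frac1{c_Dp_0}$.
\end{proof}

\begin{lemma}[Multi-scale estimate]\label{L-multiscale}
Assume that $f_0\leq w/\delta$ for some $\delta>0$. There is $C$, depending only on $\delta$, such that for all $n\geq0$ and $p\geq1$,
\begin{equation}\label{E-multiscale}
\Vert N^2\Vert_{L^p(\pi_n)}\leq C\Big(1+\tau_0+\sum_{h=1}^nk_h\,(\tau_{h-1}+2^{-n}p)+2^{-n}p^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $c:=a/4$ and $A:=\delta^{-1}\int e^{2c|x|}w\,dx$. This is finite by \eqref{E-linear-growth}, and $1\leq\int e^{2c|x|}f_0\,dx\leq A$. For $t\geq0$ we define
$$S_t(y):=\sum_l|y_l|\,\mathbf{1}_{|y_l|>t},\qquad\psi_h(t):=\int(e^{cS_t}-1)\,d\pi_h,\qquad t_h:=\frac{\log A+k_1+\dots+k_h}{c}.$$
Since $S_t(y)=S_t(y')+S_t(y'')\geq0$, the inequality in \eqref{E-mixture} yields two recursions:
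\begin{equation}\label{E-psi}
\psi_h\leq\lambda_h^{-1}(2\psi_{h-1}+\psi_{h-1}^2),\qquad1+\psi_h\leq\lambda_h^{-1}(1+\psi_{h-1})^2.
\end{equation}

\step{1}{Exponential moments}
We claim that
\begin{equation}\label{E-psi-small}
\psi_h(t)\leq e^{-c(t-t_h)}\quad\mbox{for }t\geq t_h.
\end{equation}
Indeed, $\psi_0(t)\leq\int_{|x|>t}e^{c|x|}f_0\,dx\leq Ae^{-ct}$. If the claim holds at rank $h-1$ and $t\geq t_h$, then $\psi_{h-1}(t)\leq1$. The first recursion gives $\psi_h(t)\leq e^{k_h}\psi_{h-1}(t)$, which proves the claim. Next, the second recursion gives, for $h\leq n$,
$$2^{-n}\log(1+\psi_n)\leq2^{-h}\log(1+\psi_h)+\sum_{j=h+1}^n2^{-j}\log\frac1{\lambda_j}.$$
We use it either with $\psi_h(t)\leq1$, or with $h=0$ and $1+\psi_0(t)\leq A$. Since $\sum_{j>h}2^{-j}\log3\geq2^{-h}\log2$, we obtain
\begin{equation}\label{E-psi-large}
\log\int e^{cS_t}d\pi_n\leq\begin{cases}2^n\tau_h,&\mbox{if }t\geq t_h,\ h\leq n,\\2^n(\log A+\tau_0),&\mbox{if }t\geq0.\end{cases}
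\end{equation}

\step{2}{Summation over the scales}
For $u\geq0$ we have $(u/p)^p\leq(e^{u/p}-1)^p\leq e^u-1$. Hence any random variable $X\geq0$ satisfies
$$\Vert X\Vert_{L^p}\leq p\,\big(\E[e^X-1]\big)^{1/p},\qquad\Vert X\Vert_{L^p}\leq\log\E[e^X]+p,$$
where the second bound follows from the first applied to $(X-\log\E[e^X])_+$. By \eqref{E-psi-small} and \eqref{E-psi-large},
$$c\,\Vert S_t\Vert_{L^p(\pi_n)}\leq\begin{cases}2^n(\log A+\tau_0)+p,&\mbox{if }0\leq t<t_0,\\2^n\tau_{h-1}+p,&\mbox{if }t_{h-1}\leq t<t_h,\ 1\leq h\leq n,\\p\,e^{-c(t-t_n)/p},&\mbox{if }t\geq t_n.\end{cases}$$
Finally, $2^nN^2=\int_0^\infty S_t\,dt$. Minkowski's inequality gives
$$c^2\,2^n\Vert N^2\Vert_{L^p(\pi_n)}\leq\big(2^n(\log A+\tau_0)+p\big)\log A+\sum_{h=1}^nk_h(2^n\tau_{h-1}+p)+p^2,$$
which implies \eqref{E-multiscale}.
\end{proof}

\begin{definition}[Tame solutions]
Let $\delta\in(0,1]$. A normalized solution is $\delta$-tame if $f_0\leq w/\delta$ and $\lambda_n\geq\delta$ for all $n\geq1$.
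\end{definition}

By \eqref{E-normalized} we always have $f_n\leq w/\lambda_n$ for $n\geq1$. So a $\delta$-tame solution satisfies $f_n\leq w/\delta$ for all $n$, and each of its moments is bounded uniformly in $n$.

\begin{proposition}[No escape to infinity]\label{P-tame}
For every normalized solution, the shifted solution $\{f_{n+1}\}_{n\geq0}$ is $\delta$-tame for some $\delta>0$.
\end{proposition}

\begin{proof}
We have $f_1\leq w/\lambda_1$. After shifting the index, we may therefore assume that Lemma \ref{L-multiscale} applies, and we must bound $k_n$. In this proof constants depend on the solution. Set $X_n:=1+\sum_{h=1}^nk_h\tau_{h-1}$. For $n\geq1$ we have
$$k_{n+1}\leq C\Big(1+\int|x|^2f_n\,dx\Big)\leq C'\Big(1+\int N^2\,d\pi_n\Big)\leq C''X_n.$$
The first inequality comes from integrating the lower bound of Lemma \ref{L-rough} against $w$. The second one comes from \eqref{E-mixture} and Lemmas \ref{L-drift} and \ref{L-confinement}. The third one is \eqref{E-multiscale} with $p=1$, together with $\tau_0<\infty$ and $2^{-n}\leq\tau_{h-1}$. Consequently,
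\begin{equation}\label{E-Gronwall}
X_{n+1}\leq(1+C''\tau_n)\,X_n,\quad n\geq1.
\end{equation}
Since $\tau_n\to0$, this first gives $X_n=O((3/2)^n)$. Then $k_n=O((3/2)^n)$, and so $\tau_n=O((3/4)^n)$ is summable. Going back to \eqref{E-Gronwall}, we find that $X_n$ is bounded, and so is $k_n$.
\end{proof}

\begin{corollary}[Moments of the founders]\label{C-moments}
For each $\delta\in(0,1]$ there is $L_0>0$ such that every $\delta$-tame solution satisfies
$$\Vert N\Vert_{L^p(\pi_n)}\leq L_0\,(1+2^{-n/2}p),\quad n\geq0,\ p\geq1.$$
\end{corollary}

\begin{proof}
Now $k_h\leq\log\frac3\delta$ and $\tau_h\leq2^{-h}\log\frac3\delta$. So the right hand side of \eqref{E-multiscale} is at most $C(1+2^{-n}(np+p^2))\leq C'(1+2^{-n}p^2)$. We conclude with $\Vert N\Vert_{L^p}^2\leq\Vert N^2\Vert_{L^p}$.
\end{proof}

\section{Existence and global uniqueness of the quasi-equilibrium}\label{S-existence}

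We can now compare any tame solution with the solution issued from $\delta_0$.

\begin{proposition}[Loss of memory]\label{P-memory}
For each $\delta\in(0,1]$ there are $C>0$ and $r(\delta)\in(0,1)$ such that every $\delta$-tame solution satisfies
\begin{equation}\label{E-memory}
|\nabla U_n(x)-\nabla\bar U_n(x)|\leq C\,r(\delta)^n\,(1+|x|^2),\quad x\in\R^d,\ n\geq1.
\end{equation}
Moreover $r(\delta)\leq\rho_\alpha$, with strict inequality under \eqref{H3}.
\end{proposition}

\begin{proof}
All constants below depend only on $\delta$.

\step{1}{Conditioning on the trait of the root}
Differentiating the first identity in \eqref{E-mixture} gives
\begin{equation}\label{E-posterior}
\nabla U_n(x)=\int\nabla U^y(x)\,\nu(dy),\qquad\nu(dy):=e^{U_n(x)-U^y(x)}\,\Pi_n(dy),
\end{equation}
where $\nu$ is a probability measure depending on $n$ and $x$. By Lemma \ref{L-rough} and tameness, $\nu\leq Ce^{|x|^2}\Pi_n$. We use H\"older's inequality with $p=1+|x|^2$, the bound $N(y)\leq N(y')+N(y'')$, and Corollary \ref{C-moments}, to get
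\begin{equation}\label{E-N-nu}
\int N\,d\nu\leq\big(Ce^{|x|^2}\big)^{1/p}\,\Vert N\Vert_{L^p(\Pi_n)}\leq C'(1+2^{-n/2}|x|^2).
\end{equation}
Together with Proposition \ref{P-basic}, this shows that
\begin{equation}\label{E-memory-basic}
|\nabla U_n(x)-\nabla\bar U_n(x)|\leq C\rho_\alpha^n\,(1+2^{-n/2}|x|^2).
\end{equation}
If \eqref{H3} fails, then $\alpha>0$ and we take $r(\delta)=\rho_\alpha<1$. From now on we assume \eqref{H3}. We also assume $n\geq2$, since \eqref{E-memory-basic} covers $n=1$.

\step{2}{Large blocks are rare}
Let $j:=\lceil n/2\rceil\leq n-1$ and $L:=6L_0$. Markov's inequality and Corollary \ref{C-moments} with $p=2^{j/2}$ give $\pi_j(N>L)\leq3^{-p}\leq\exp(-2^{n/4})$. For $h>j$, a union bound and \eqref{E-mixture} give
$$\Pi_h(N_j>L)\leq2\,\pi_{h-1}(N_j>L),\qquad\pi_h(N_j>L)\leq\delta^{-1}\,\Pi_h(N_j>L).$$
Hence $E:=\{y\in Y_n:N_j(y)>L\}$ satisfies $\Pi_n(E)\leq(2/\delta)^n\exp(-2^{n/4})$. We claim that
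\begin{equation}\label{E-bad}
\int_EN\,d\nu\leq C\,2^{-n/4}(1+|x|^2).
\end{equation}
If $|x|^2>\frac142^{n/4}$, this follows from \eqref{E-N-nu}. Otherwise, the Cauchy-Schwarz inequality yields
$$\int_EN\,d\nu\leq Ce^{|x|^2}\,\Vert N\Vert_{L^2(\Pi_n)}\,\Pi_n(E)^{1/2}\leq C'(2/\delta)^{n/2}\exp\big(-\tfrac142^{n/4}\big)\leq C''\,2^{-n/4}.$$

\step{3}{Conclusion}
In \eqref{E-posterior} we use Proposition \ref{P-strict} outside $E$, and Proposition \ref{P-basic} with \eqref{E-bad} on $E$. Since $n-j\geq\frac{n-1}2$, we obtain
$$|\nabla U_n(x)-\nabla\bar U_n(x)|\leq C\rho_\alpha^n\,\big(\kappa^{n/4}+2^{-n/4}\big)(1+|x|^2).$$
This is \eqref{E-memory} with $r(\delta)=\rho_\alpha\max\{\kappa,\frac12\}^{1/4}<\rho_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(i)]
~
\step{1}{Existence}
By Proposition \ref{P-tame}, the solution $\{\bar f_{n+1}\}_{n\geq0}$ is tame, and its $n$-th potential is $\bar U_{n+1}$. So \eqref{E-memory} gives $|\nabla\bar U_{n+1}-\nabla\bar U_n|\leq Cr^n(1+|x|^2)$ with $r<1$. Therefore $\bar U_n-\bar U_n(0)$ converges in $C^1_{\rm loc}(\R^d)$. These functions are bounded below by $\frac14|x|^2-R_0|x|$, by the proof of Lemma \ref{L-confinement}. By dominated convergence, $\bar f_n$ converges in $L^1$ to some $\bF\in\cK_{R_0}$, which is thus $\beta$-log-concave. As $\cB$ is continuous from $L^1\times L^1$ to $L^1$, we can pass to the limit in \eqref{E-normalized}. We find $\blambda\bF=\mathcal{T}[\bF]$ with $\blambda:=\int w\,\cB[\bF,\bF]\,dx\in(0,1]$.

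\step{2}{Uniqueness}
Let $(\lambda,F)$ be any solution to \eqref{E-eigen}, and $U:=-\log\cB[F,F]$. Then $\lambda=\Vert\mathcal{T}[F]\Vert\in(0,1]$ and $F=we^{-U}/\lambda\leq w/\lambda$. So the constant sequence $f_n=F$ is a $\lambda$-tame solution, and \eqref{E-memory} gives $\nabla U=\lim_n\nabla\bar U_n$. This determines $U$ up to an additive constant. Hence $F=\bF$, and then $\lambda=\blambda$.
\end{proof}

\section{Convergence to equilibrium for arbitrary initial data}\label{S-convergence}

\subsection{Rates of convergence}

\begin{proof}[Proof of Theorem \ref{T-main}(ii)-(iii)]
Let $\bU:=-\log\cB[\bF,\bF]$, so that $\nabla\log(F_n/\bF)=\nabla\bU-\nabla U_n$ on $\Omega$.

\step{1}{Tame solutions}
Let $\{f_n\}$ be $\delta$-tame. Decreasing $\delta$ if needed, we assume $\delta\leq\blambda$, so that the constant solution $\bF$ is $\delta$-tame too. Applying \eqref{E-memory} to both solutions, we obtain
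$$|\nabla U_n(x)-\nabla\bU(x)|\leq C\,r(\delta)^n(1+|x|^2),\quad n\geq1.$$
Since $f_n\leq w/\delta$ and $w$ has a finite fourth moment, this gives $\mathcal{I}_2(f_n\Vert\bF)\leq Cr(\delta)^{2n}$. The logarithmic Sobolev inequality \eqref{E-LSI} gives $2\beta\,\KL(f_n\Vert\bF)\leq\mathcal{I}_2(f_n\Vert\bF)$. By $w\leq1$ and Pinsker's inequality,
$$|\lambda_{n+1}-\blambda|\leq\Vert f_n\otimes f_n-\bF\otimes\bF\Vert_{L^1}\leq2\Vert f_n-\bF\Vert_{L^1}\leq2\sqrt{2\,\KL(f_n\Vert\bF)}\leq C\,r(\delta)^n.$$

\step{2}{A rate independent of the initial datum}
Let $F_0$ be arbitrary. By Proposition \ref{P-tame} and {\sc Step 1}, $\lambda_n\to\blambda$. Choose $n_0\geq1$ with $\lambda_n\geq\blambda/2$ for all $n\geq n_0$. Then $\{f_{n_0+n}\}_{n\geq0}$ is $\frac\blambda2$-tame. A second use of {\sc Step 1} gives \eqref{E-main-gradient}-\eqref{E-main-KL} for $n\geq n_0+2$, with
\begin{equation}\label{E-rho}
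\rho:=r(\blambda/2).
\end{equation}
It remains to treat finitely many values of $n\geq1$. For each of them we have $|\nabla U_n(x)|+|\nabla\bU(x)|\leq C(1+|x|)$ by Lemma \ref{L-rough}. This includes $n=1$, because the proof of that lemma only uses that a ball of radius $\sqrt2R$ carries half of the mass of each $\mu_i$. Since $f_n\leq w/\lambda_n$, all the estimates hold for these $n$ after enlarging $C$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T-main}(iv)]
Under \eqref{H3}, the rate \eqref{E-rho} is smaller than $\rho_\alpha$ by Proposition \ref{P-memory}. Suppose that \eqref{H3} fails, so that $\alpha>0$. The closed convex function $m-\frac\alpha2|x|^2$ is affine on a line, directed by a unit vector $e$. It then increases with the same constant slope along every parallel line \cite[Theorem 8.8]{Rockafellar}. Writing $x=ue+x^\perp$ with $x^\perp\perp e$, we get
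$$m(x)=\tfrac\alpha2(u-u_0)^2+\tilde m(x^\perp)$$
for some $u_0\in\R$ and some function $\tilde m$. Hence $\mathcal{T}$ preserves product measures in $(u,x^\perp)$, and acts on each factor separately.

In the variable $u$, reproduction maps the Gaussian law $\mathcal{N}(u_0+b,1/\beta)$ to $\mathcal{N}(u_0+b,1/\gamma)$. Selection and normalization then map it to $\mathcal{N}(u_0+\frac\gamma\beta b,1/\beta)$, and $\frac\gamma\beta=\rho_\alpha$. Take a product datum whose first factor is $\mathcal{N}(u_0+1,1/\beta)$. The $u$-marginal of $f_n$ is $\mathcal{N}(u_0+\rho_\alpha^n,1/\beta)$, so that of its limit $\bF$ is $\mathcal{N}(u_0,1/\beta)$. Since taking marginals decreases the relative entropy,
$$\KL(f_n\Vert\bF)\geq\tfrac\beta2\,\rho_\alpha^{2n}.$$
Thus \eqref{E-main-KL} fails for any $\rho<\rho_\alpha$, and so does \eqref{E-main-gradient}, which implies it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-necessity}]
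Some sublevel set of $m$ is closed, convex and unbounded. So there is a unit vector $e$ with $m(x+te)\leq m(x)$ for all $x\in\R^d$ and $t\geq0$ \cite[Theorems 8.4 and 8.6]{Rockafellar}. Take $F_0=\delta_{b_0}$, and use the notation of {\sc Step 1} in the proof of Lemma \ref{L-confinement}. By \eqref{E-means} and Lemma \ref{L-dilation}(ii),
$$e\cdot(b_h-b_{h-1})\geq\tfrac12\,e\cdot(b_{h+1}-b_h),\quad1\leq h\leq n.$$
As $b_{n+1}=b_n$, a downward induction shows that all these increments are non-negative. So the mean $b_n$ of $f_n$ satisfies $e\cdot b_n\geq e\cdot b_0$. The variance of $e\cdot x$ under $f_n$ is at most $2$ by \eqref{E-BL}. By Chebyshev's inequality, every $f_n$ gives mass at least $\frac12$ to the closed half-space $\{e\cdot x\geq e\cdot b_0-2\}$, and so does any narrow limit. No probability measure has this property for all $b_0$.
\end{proof}

\appendix

\section{Inequalities for log-concave densities}\label{A-logconcave}

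We use three classical results, in which potentials may be non-smooth and take the value $+\infty$. The first is Pr\'ekopa's theorem \cite{Prekopa}: marginals of log-concave functions are log-concave. For the other two we refer to \cite{BrL} and \cite[Sections 2 and 3]{BoL}. Let $Q=e^{-V}$ be a probability density on $\R^k$ such that $V-\frac12Kx\cdot x$ is convex, for a positive definite symmetric matrix $K$. Then, for smooth $\varphi$ with bounded gradient,
\begin{equation}\label{E-BL}
\Var_Q(\varphi)\leq\int K^{-1}\nabla\varphi\cdot\nabla\varphi\;Q\,dx.
\end{equation}
If $K=\beta I$, and $P=gQ$ is a probability density with $g$ smooth and positive, then
\begin{equation}\label{E-LSI}
\KL(P\Vert Q)\leq\frac1{2\beta}\,\mathcal{I}_2(P\Vert Q).
\end{equation}

The last lemma is a version of two standard integrations by parts that requires no derivative of the selection function.

\begin{lemma}[Dilations and translations]\label{L-dilation}
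Let $M:\R^k\to[0,+\infty]$ be convex with $M(0)<\infty$, and let $W\in C^1(\R^k)$ be convex with Lipschitz gradient. Let $X$ be a random vector with density proportional to $e^{-M-W}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\E[M(X)]+\E[X\cdot\nabla W(X)]\leq k+M(0)$.
\item If $M(x+te)\leq M(x)$ for all $x$ and all $t\geq0$, then $e\cdot\E[\nabla W(X)]\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=M+W$. Being log-concave, the law of $X$ has moments of all orders.

For $0<t<1$, a change of variables gives $\E[e^{V(X)-V(tX)}]\leq t^{-k}$. By convexity,
$$V(X)-V(tX)\geq(1-t)\big(M(X)-M(0)+X\cdot\nabla W(tX)\big).$$
Jensen's inequality then gives $\E[M(X)-M(0)+X\cdot\nabla W(tX)]\leq\frac{k\log(1/t)}{1-t}$, and (i) follows as $t\to1$.

For $t>0$ we have $1\geq\E[e^{V(X)-V(X+te)}]\geq\E[e^{W(X)-W(X+te)}]$. By Jensen's inequality, $\E[W(X+te)-W(X)]\geq0$. Dividing by $t$ and letting $t\to0$ proves (ii).
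\end{proof}

\end{document}
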